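\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\SxS}{\mathbb{S}^2\times\mathbb{S}^2}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Constant curvature hypersurfaces of $\mathbb{S}^2\times\mathbb{S}^2$]
{A short proof of the classification of constant curvature hypersurfaces of $\mathbb{S}^2\times\mathbb{S}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Vrancken, Wang and Yao proved that a hypersurface of $\SxS$ with constant sectional curvature has curvature $\frac12$, has vanishing product angle function, and is parallel to a minimal hypersurface governed by the sinh-Gordon equation. We give a short, self-contained proof of this theorem and of its converse. It rests on the Gauss equation and the structure equations of $SO(3)$. The sinh-Gordon coordinates come from a single closed $1$-form, and no focal points have to be discarded.
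\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

The submanifolds of the product $\SxS$ of two unit spheres have been studied in both codimensions. Minimal surfaces, and their relation to the sinh-Gordon equation, are treated in \cite{CU,TU}. The systematic study of hypersurfaces began with Urbano \cite{Ur}, who determined the homogeneous and the isoparametric ones.

Hypersurfaces of constant sectional curvature and dimension at least three are now known in every product of two space forms. For a flat factor, see \cite{CT,MT}. The case of $\SxS$ was settled by Li, Vrancken, Wang and Yao \cite{LVWY}, who later carried their method over to $\mathbb{H}^2\times\mathbb{H}^2$ \cite{LVWY2}. Kim, Nikolayevsky and Tojeiro \cite{KNT} completed the picture; their list refers back to \cite{LVWY} for the hypersurfaces of $\SxS$. Our aim is a simpler proof of the theorem of \cite{LVWY}.

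To state it we need some notation and two families of examples. All hypersurfaces are smooth, connected and immersed. Let $g$ be the product metric and let $P(X_1,X_2)=(X_1,-X_2)$. For a hypersurface with local unit normal $N$ and shape operator $A$, the \emph{product angle function} is $C=g(PN,N)$. The first family consists of Urbano's examples
$$
\hat M_{a,b}=\{(p,q)\in\SxS \mid \langle p,a\rangle^2+\langle q,b\rangle^2=1\},\qquad a,b\in\Sp,
$$
which are regular where $\langle p,a\rangle\langle q,b\rangle\neq0$. For the second, let $h(u,v)$ be a solution of the sinh-Gordon equation
\begin{equation}\label{eq:sG}
h_{uu}+h_{vv}=-\tfrac1{\sqrt2}\sinh(\sqrt2\,h)
\end{equation}
on an open set $\mathcal D\subset\mathbb R^2$. On $\mathcal D\times\mathbb R$, with coordinates $(u,v,t)$, put $z=u+iv$ and $\zeta=(h+it)/\sqrt2$. We write $\tilde M_h$ for a hypersurface, parametrized by a simply connected domain in $\{\cosh\zeta\ne0\}$, on which
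\begin{equation}\label{eq:model}
\begin{gathered}
g=|\cosh\zeta|^2\,|dz|^2+(dt+h_v\,du-h_u\,dv)^2,\qquad PN=\partial_t,\\
g(A\cdot,\cdot)=\tfrac1{2\sqrt2}\im\big(\sinh(2\zeta)\,dz^2\big),\qquad
g(P\cdot,\cdot)=\re\big(\cosh^2\!\zeta\;dz^2\big).
\end{gathered}
\end{equation}
We shall prove that $\tilde M_h$ exists, is unique up to congruence, and is minimal with $C=0$. For $h\not\equiv0$ these are exactly the minimal hypersurfaces attached to \eqref{eq:sG} in \cite[Section 3]{LVWY}; see Remark \ref{rem:dictionary}.

\begin{theorem}[{\cite[Theorem 1.1]{LVWY}}]\label{thm:main}
If a hypersurface $M$ of $\SxS$ has constant sectional curvature $\kappa$, then $\kappa=\frac12$, $C=0$, and $M$ is parallel, at distance $\frac{\pi}{2\sqrt2}$, to a minimal hypersurface with $C=0$. Every point of $M$ has a neighbourhood which is either
\begin{enumerate}
\item[(1)] an open subset of some $\hat M_{a,b}$; or
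\item[(2)] parallel, at distance $\frac{\pi}{2\sqrt2}$, to $\tilde M_h$ for a solution $h\not\equiv0$ of \eqref{eq:sG}.
\end{enumerate}
Conversely, for every solution $h$, the parallel hypersurfaces of $\tilde M_h$ at this distance are immersed where $\cos(\sqrt2\,t)\ne0$, and have constant sectional curvature $\frac12$ there.
\end{theorem}

\begin{remark}\label{rem:new}
We regard a hypersurface as a pair of maps into $SO(3)$. This shortens each of the three stages of the proof in \cite{LVWY}.

(i) There, $\kappa=\frac12$ and $C=0$ are obtained through the Tsinghua principle \cite{ALVW}, a cyclic identity for $\nabla^2A$. Here the Gauss equation gives both conclusions wherever $A$ is singular, and one component of the Codazzi equation shows that $A$ is singular.

(ii) There, the minimal hypersurfaces with $C=0$ are split into three cases. One is handled by a classification from \cite{Ur}, one by a separate classification in terms of pairs of curves, and one by solving a system for commuting vector fields and applying the Bonnet theorem for products of space forms. Here Lemma \ref{lem:key} gives the coordinates, the equation \eqref{eq:sG} and the converse together.

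(iii) There, parallel hypersurfaces are computed with Jacobi fields, away from focal points. Here the two frames are rotated by $\pi/4$. With the right choice of normal no focal point occurs, so the conclusion holds at every point of $M$.
\end{remark}

\begin{remark}\label{rem:credit}
Several ingredients are borrowed. The tangent frame $\{E_1,E_2,E_3\}$ and the explicit parallel map appear in \cite{Ur}. From \cite{LVWY} we take the passage to a parallel minimal hypersurface, the idea of writing its shape operator as a complex tangent, and the device of computing the derivative of a principal curvature in two ways. The linear algebra in Proposition \ref{prop:angle} is that of the classical Beez--Killing rigidity theorem; a related rank argument is in \cite[Section 2]{KNT}. The closed form in Lemma \ref{lem:key} plays the part of the square root of the Hopf differential in the usual derivation of the sinh-Gordon equation for minimal surfaces (cf. \cite{CU,TU}).
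\end{remark}

Section \ref{sect:2} sets up the frames, Section \ref{sect:3} treats minimal hypersurfaces with $C=0$, and Section \ref{sect:4} proves Theorem \ref{thm:main}. No result of the papers cited above is used.

\section{Preliminaries}\label{sect:2}

\subsection{The structure equations of $SO(3)$}\label{sect:2.1}

A \emph{frame} on a manifold is a smooth map $(p,n,e)$ into $SO(3)$, written by columns. Its \emph{forms} are the real $1$-forms $(\tau,\omega,\beta)$ defined by
\begin{equation}\label{eq:frame}
dp=\tau\,n+\omega\,e,\qquad dn=-\tau\,p-\beta\,e,\qquad de=-\omega\,p+\beta\,n .
\end{equation}
Exterior differentiation gives
\begin{equation}\label{eq:MC}
d\omega=-\tau\wedge\beta,\qquad d\beta=\tau\wedge\omega,\qquad d\tau=\omega\wedge\beta .
\end{equation}
Conversely, on a simply connected manifold, any three $1$-forms satisfying \eqref{eq:MC} are the forms of a frame, which is unique up to a constant rotation. This is the Maurer--Cartan theorem for $SO(3)$; see \cite[Chapter 3]{Sh}.

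\subsection{The canonical frames of a hypersurface}\label{sect:2.2}

Let $\Psi=(p_1,p_2):M\to\SxS\subset\mathbb R^3\times\mathbb R^3$ be a hypersurface. Where $|C|<1$, we can write
$$
N=(c\,n_1,\,s\,n_2),\qquad c=\cos\theta,\quad s=\sin\theta,\quad 0<\theta<\tfrac\pi2,
$$
with unit vectors $n_j\perp p_j$. Then $C=\cos2\theta$. Put $e_j=p_j\times n_j$. We call $(p_j,n_j,e_j)$, $j=1,2$, the \emph{canonical frames}, and denote their forms by $(\tau_j,\omega_j,\beta_j)$. The vectors
$$
E_1=(e_1,0),\qquad E_2=(0,e_2),\qquad E_3=(s\,n_1,\,-c\,n_2)
$$
are an orthonormal basis of $TM$. The dual basis consists of $\omega_1$, $\omega_2$ and a third form $\omega_3$. Let $\alpha_i=g(A\cdot,E_i)=-\langle dN,E_i\rangle$. From $d\Psi=\sum\omega_iE_i$ and \eqref{eq:frame} we read off
\begin{equation}\label{eq:forms}
\tau_1=s\,\omega_3,\quad \tau_2=-c\,\omega_3,\qquad
\alpha_1=c\,\beta_1,\quad \alpha_2=s\,\beta_2,\quad \alpha_3=d\theta .
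\end{equation}

The curvature tensor of $\SxS$ is the sum of the squares of the area forms of the two factors, and these pull back to $\tau_j\wedge\omega_j$. So the Gauss equation for the $2$-forms $R_{ij}=g(R(\cdot,\cdot)E_j,E_i)$ is
\begin{equation}\label{eq:Gauss}
R_{12}=\alpha_1\wedge\alpha_2,\qquad
R_{13}=\alpha_1\wedge\alpha_3+s^2\,\omega_1\wedge\omega_3,\qquad
R_{23}=\alpha_2\wedge\alpha_3+c^2\,\omega_2\wedge\omega_3 .
\end{equation}
Constant sectional curvature $\kappa$ means that $R_{ij}=\kappa\,\omega_i\wedge\omega_j$.

\subsection{Hypersurfaces with $C=0$ and their parallel hypersurfaces}\label{sect:2.3}

If $C=0$, then $\theta=\frac\pi4$, and \eqref{eq:forms} becomes
\begin{equation}\label{eq:B}
\tau_1=-\tau_2=\tfrac1{\sqrt2}\,\omega_3,\qquad AE_3=0,\qquad
\begin{pmatrix}\beta_1\\ \beta_2\end{pmatrix}=B\begin{pmatrix}\omega_1\\ \omega_2\end{pmatrix},
\end{equation}
where $B$ is the symmetric matrix of $\sqrt2A$ on the span of $E_1,E_2$. Together with \eqref{eq:Gauss}, this gives
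\begin{equation}\label{eq:criteria}
M\text{ is minimal}\iff\tr B=0,\qquad
M\text{ has constant curvature }\tfrac12\iff\det B=1 .
\end{equation}

\begin{lemma}\label{lem:pair}
Let two frames on a $3$-manifold satisfy $\tau_1=-\tau_2$. Where $\omega_1\wedge\omega_2\wedge\tau_1\neq0$, the map $(p_1,p_2)$ is a hypersurface with $C=0$, and the given frames are its canonical frames.
\end{lemma}

\begin{proof}
We have $d(p_1,p_2)=\omega_1(e_1,0)+\omega_2(0,e_2)+\tau_1(n_1,-n_2)$. So the map is an immersion with unit normal $(n_1,n_2)/\sqrt2$.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $\Psi$ have $C=0$, and let $\Psi_\pm=\exp\big(\pm\frac{\pi}{2\sqrt2}N\big)$. Where $I\mp B$ is invertible, $\Psi_\pm$ is a hypersurface with $C=0$. For a suitable unit normal it satisfies
$$
B_\pm=(B\pm I)(I\mp B)^{-1}\qquad\text{and}\qquad(\Psi_\pm)_\mp=\Psi .
$$
\end{lemma}

\begin{proof}
Both components of $N$ have length $1/\sqrt2$, so the components of $\Psi_\pm$ are $(p_j\pm n_j)/\sqrt2$. By \eqref{eq:frame}, the frames
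$$
\Big(\frac{p_j\pm n_j}{\sqrt2},\ \frac{n_j\mp p_j}{\sqrt2},\ e_j\Big)
\qquad\text{have the forms}\qquad
\Big(\tau_j,\ \frac{\omega_j\mp\beta_j}{\sqrt2},\ \frac{\beta_j\pm\omega_j}{\sqrt2}\Big).
$$
Now apply Lemma \ref{lem:pair} and \eqref{eq:B}. The last identity holds because the rotations by $\pm\frac\pi4$ are inverse to each other.
\end{proof}

\section{Minimal hypersurfaces with $C=0$}\label{sect:3}

In this section we combine the forms of the two frames into
$$
\varphi=\omega_1+i\omega_2,\qquad \psi=\beta_2+i\beta_1 .
$$
On a hypersurface with $C=0$ we then have, with symmetric products,
\begin{equation}\label{eq:data}
g=|\varphi|^2+\omega_3^2,\qquad PN=E_3,\qquad
g(A\cdot,\cdot)=\tfrac1{\sqrt2}\im(\varphi\psi),\qquad g(P\cdot,\cdot)=\re(\varphi^2).
\end{equation}
By \eqref{eq:B}, the hypersurface is minimal if and only if $\psi=w\varphi$ for a complex function $w$. In that case $w=B_{12}+iB_{11}$, and the eigenvalues of $B$ are $\pm|w|$. The substitution $w=\tanh\zeta$ decouples the structure equations.

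\begin{lemma}\label{lem:key}
Let $\zeta$ be a complex function, $\sigma=\sigma_1+i\sigma_2$ a complex $1$-form and $\tau$ a real $1$-form. Define $\omega_j,\beta_j$ by $\varphi=\cosh\zeta\;\sigma$ and $\psi=\sinh\zeta\;\sigma$. Then $(\tau,\omega_1,\beta_1)$ and $(-\tau,\omega_2,\beta_2)$ both satisfy \eqref{eq:MC} if and only if
\begin{equation}\label{eq:key}
d\sigma=0,\qquad (d\zeta-i\tau)\wedge\sigma=0,\qquad
d\tau=\tfrac12\sinh(\zeta+\bar\zeta)\,\sigma_1\wedge\sigma_2 .
\end{equation}
\end{lemma}

\begin{proof}
The four equations for $d\omega_j$ and $d\beta_j$ say that $d\varphi=i\tau\wedge\psi$ and $d\psi=i\tau\wedge\varphi$, that is,
\begin{align*}
\cosh\zeta\;d\sigma+\sinh\zeta\;(d\zeta-i\tau)\wedge\sigma&=0,\\
\sinh\zeta\;d\sigma+\cosh\zeta\;(d\zeta-i\tau)\wedge\sigma&=0 .
\end{align*}
This linear system has determinant $1$, so it is equivalent to the first two equations of \eqref{eq:key}.

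The remaining equations are $d\tau=\omega_1\wedge\beta_1=-\omega_2\wedge\beta_2$. They are equivalent to the third equation of \eqref{eq:key}, because
\begin{align*}
\omega_1\wedge\beta_1+\omega_2\wedge\beta_2&=\im(\varphi\wedge\psi)=0,\\
\omega_1\wedge\beta_1-\omega_2\wedge\beta_2&=\im(\bar\varphi\wedge\psi)
=2\re(\cosh\bar\zeta\,\sinh\zeta)\,\sigma_1\wedge\sigma_2
=\sinh(\zeta+\bar\zeta)\,\sigma_1\wedge\sigma_2 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:minimal}
Near any point where $w\neq\pm1$, a minimal hypersurface with $C=0$ is of the form $\tilde M_h$ for a solution $h$ of \eqref{eq:sG}. More precisely, it has coordinates $(u,v,t)$ in which
\begin{equation}\label{eq:normal}
\varphi=\cosh\zeta\;dz,\qquad \psi=\sinh\zeta\;dz,\qquad \omega_3=dt+h_v\,du-h_u\,dv,
\end{equation}
where $z=u+iv$ and $\zeta=(h+it)/\sqrt2$.

Conversely, for every solution $h$ and every simply connected domain in $\{\cosh\zeta\neq0\}$, the hypersurface $\tilde M_h$ exists, is unique up to congruence, and is minimal with $C=0$.
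\end{theorem}

\begin{proof}
Since $w\ne\pm1$, locally $w=\tanh\zeta$ for a smooth function $\zeta$. Define real functions $h,t$ by $\zeta=(h+it)/\sqrt2$. Lemma \ref{lem:key} applies with $\sigma=\varphi/\cosh\zeta$ and $\tau=\omega_3/\sqrt2$, so \eqref{eq:key} holds.

By the first equation of \eqref{eq:key}, locally $\sigma=dz$ for a function $z=u+iv$, and $du\wedge dv\wedge\omega_3\neq0$. The second equation says that
$$
dh+i(dt-\omega_3)=f\,dz
$$
for a complex function $f$. In particular $dt\equiv\omega_3$ modulo $du,dv$, so $(u,v,t)$ are local coordinates. The real part gives $h_t=0$ and $f=h_u-ih_v$. The imaginary part then gives the formula for $\omega_3$ in \eqref{eq:normal}. Hence $d\omega_3=-(h_{uu}+h_{vv})\,du\wedge dv$, and the third equation of \eqref{eq:key} is \eqref{eq:sG}. Finally, inserting \eqref{eq:normal} into \eqref{eq:data} gives \eqref{eq:model}.

Conversely, given a solution $h$, define the forms by \eqref{eq:normal}. The same computation shows that $\sigma=dz$ and $\tau=\omega_3/\sqrt2$ satisfy \eqref{eq:key}. By Lemma \ref{lem:key} and Section \ref{sect:2.1}, there are frames with forms $(\tau,\omega_1,\beta_1)$ and $(-\tau,\omega_2,\beta_2)$. Since $\omega_1\wedge\omega_2\wedge\omega_3=|\cosh\zeta|^2du\wedge dv\wedge dt\neq0$, Lemma \ref{lem:pair} yields a hypersurface with $C=0$. It is minimal because $\psi=\tanh\zeta\;\varphi$, and it satisfies \eqref{eq:model} by \eqref{eq:data}.

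For uniqueness, note that $PN=\partial_t$ forces $C=0$. By \eqref{eq:data}, the data \eqref{eq:model} then determine $\omega_3$, $\omega_1^2$ and $\omega_2^2$. A reflection of the $j$-th factor changes the sign of $\omega_j$, so we may assume that $\omega_1,\omega_2$ are as in \eqref{eq:normal}. Now $A$ determines $\beta_1,\beta_2$, and so each canonical frame is determined up to a rotation.
\end{proof}

\begin{remark}\label{rem:dictionary}
To compare with \cite{LVWY}, put $x=\sqrt2\,h$, $y=\sqrt2\,t$ and $D=\cosh x+\cos y$. The fields $\partial_u-h_v\partial_t$ and $\partial_v+h_u\partial_t$ are orthogonal to each other and to $\partial_t$, and have squared length $D/2$. By \eqref{eq:model}, $A$ and $P$ act on them by the matrices
$$
\frac1{\sqrt2\,D}\begin{pmatrix}\cosh x\sin y&\sinh x\cos y\\ \sinh x\cos y&-\cosh x\sin y\end{pmatrix},\qquad
\frac1D\begin{pmatrix}1+\cosh x\cos y&-\sinh x\sin y\\ -\sinh x\sin y&-1-\cosh x\cos y\end{pmatrix},
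$$
while $A\partial_t=0$ and $P\partial_t=N$. These are the tensors prescribed in \cite[Section 3]{LVWY}, with the same metric and the same domain. The functions $b_1=g(AE_1,E_1)$ and $b_2=g(AE_1,E_2)$ used there are given by $\sqrt2(b_2+ib_1)=\tanh\zeta=(\sinh x+i\sin y)/D$. In particular, their condition that $b_2$ be non-constant is equivalent to $h\not\equiv0$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sect:4}

\begin{proposition}\label{prop:angle}
If $M$ has constant sectional curvature $\kappa$, then $\kappa=\frac12$ and $C=0$.
\end{proposition}

\begin{proof}
We first work on the open set where $|C|<1$. There \eqref{eq:Gauss} reads
\begin{equation}\label{eq:wedge}
\alpha_1\wedge\alpha_2=\kappa\,\omega_1\wedge\omega_2,\quad
\alpha_1\wedge\alpha_3=(\kappa-s^2)\,\omega_1\wedge\omega_3,\quad
\alpha_2\wedge\alpha_3=(\kappa-c^2)\,\omega_2\wedge\omega_3 .
\end{equation}

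\noindent{\bf Claim.} \emph{$A$ is singular at every point of this set.}

Otherwise the $\alpha_i$ are linearly independent on some open set. By \eqref{eq:wedge}, $\alpha_i,\alpha_j$ span the same plane as $\omega_i,\omega_j$ for all $i\neq j$. Intersecting these planes gives $\alpha_i=k_i\omega_i$, where $k_i\neq0$ and
\begin{equation}\label{eq:k}
k_1k_2=\kappa,\qquad k_1k_3=\kappa-s^2,\qquad k_2k_3=\kappa-c^2 .
\end{equation}
In particular $(\kappa-c^2)k_1^2=\kappa(\kappa-s^2)$. Differentiate this along $E_3$, using $E_3\theta=k_3$ from \eqref{eq:forms}, and divide by $2k_1$. The result is
\begin{equation}\label{eq:first}
(\kappa-c^2)\,E_3k_1=-sc\,(k_1k_3+k_2k_3)=-(2\kappa-1)\,sc .
\end{equation}
Next apply $d$ to $k_1\omega_1=c\,\beta_1$ and evaluate on $(E_3,E_1)$. By \eqref{eq:MC} and \eqref{eq:forms}, this gives
$E_3k_1-\frac sc\,k_1^2=sc-\frac sc\,k_1k_3$. Thus $E_3k_1=\frac sc\,(k_1^2+1-\kappa)$, and
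\begin{equation}\label{eq:second}
(\kappa-c^2)\,E_3k_1=\tfrac sc\big(\kappa(\kappa-s^2)+(1-\kappa)(\kappa-c^2)\big)=(2\kappa-1)\,sc .
\end{equation}
Comparing \eqref{eq:first} with \eqref{eq:second}, we get $\kappa=\frac12$. But then \eqref{eq:k} gives $k_1+k_2=0$ and $k_1k_2>0$, which is impossible. This proves the Claim.

\smallskip
By the Claim, at each point the $\alpha_i$ span at most a plane, so the three $2$-forms in \eqref{eq:wedge} span at most a line. Hence at least two of the numbers $\kappa$, $\kappa-s^2$, $\kappa-c^2$ vanish. As $sc\neq0$, the only possibility is $\kappa=s^2=c^2=\frac12$, and then $C=0$.

It follows that on all of $M$ the function $C$ takes values in $\{-1,0,1\}$, so it is constant. If $C\equiv1$, then $N$ is tangent to the first factor and $p_1$ has constant rank one. Thus $M$ is locally an open subset of $\Gamma\times\Sp$ for a curve $\Gamma$, and has both $0$ and $1$ as sectional curvatures. This excludes $C\equiv1$, and $C\equiv-1$ is excluded by symmetry.
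\end{proof}

\begin{proposition}\label{prop:parallel}
Let $\Psi:M\to\SxS$ have constant sectional curvature. Then $M$ has a global unit normal for which $\Psi_+$ is an immersion on all of $M$. This immersion is minimal, with $C=0$ and $|w|<1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:angle} and \eqref{eq:criteria}, we have $C=0$ and $\det B=1$, so $B$ is definite. Reversing $N$ changes the sign of $B$. Hence at each point exactly one unit normal makes $B$ negative definite, and this defines a smooth global normal. Let $\lambda,1/\lambda<0$ be the eigenvalues of $B$ at a point. Then $I-B$ is invertible, so Lemma \ref{lem:parallel} applies, and $B_+$ has the eigenvalues
$$
\frac{1+\lambda}{1-\lambda}\qquad\text{and}\qquad\frac{1+1/\lambda}{1-1/\lambda}=-\frac{1+\lambda}{1-\lambda}.
$$
Their sum is zero, and their absolute value $|w|$ is less than $1$.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{thm:main}.}
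Let $\Psi:M\to\SxS$ have constant sectional curvature $\kappa$. By Propositions \ref{prop:angle} and \ref{prop:parallel}, $\kappa=\frac12$, $C=0$, and $\Psi=\tilde\Psi_-$, where $\tilde\Psi=\Psi_+$ is minimal with $C=0$ and $|w|<1$. By Theorem \ref{thm:minimal}, near any given point $\tilde\Psi$ has the form \eqref{eq:normal} for a solution $h$ of \eqref{eq:sG}. If $h\not\equiv0$, we are in case (2).

Suppose that $h\equiv0$. Let $(p_j,n_j,e_j)$ now denote the canonical frames of $\tilde\Psi$, and put $\rho=t/\sqrt2$. By \eqref{eq:normal}, their forms are
$$
(d\rho,\ \cos\rho\,du,\ \sin\rho\,du)\qquad\text{and}\qquad(-d\rho,\ \cos\rho\,dv,\ -\sin\rho\,dv).
$$
Substituting into \eqref{eq:frame}, we find that the unit vectors
$$
a=\sin\rho\;p_1+\cos\rho\;n_1,\qquad b=-\sin\rho\;p_2+\cos\rho\;n_2
$$
satisfy $da=db=0$. The components of $\Psi$ are $p=(p_1-n_1)/\sqrt2$ and $q=(p_2-n_2)/\sqrt2$, so
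$$
\langle p,a\rangle^2+\langle q,b\rangle^2=\tfrac12(\sin\rho-\cos\rho)^2+\tfrac12(\sin\rho+\cos\rho)^2=1 .
$$
Neither summand vanishes, since $|\tan\rho|=|w|<1$. So $\Psi$ parametrizes an open subset of the regular part of $\hat M_{a,b}$, and we are in case (1).

For the converse, the matrix $B$ of $\tilde M_h$ has eigenvalues $\mu$ and $-\mu$, where $\mu=|\tanh\zeta|$. Since $|\cosh\zeta|^2-|\sinh\zeta|^2=\cos(\sqrt2\,t)$, we have $\mu\neq1$ wherever $\cos(\sqrt2\,t)\neq0$. There, by Lemma \ref{lem:parallel}, both parallel hypersurfaces are immersed with $C=0$, and
$$
\det B_\pm=\frac{\det(B\pm I)}{\det(I\mp B)}=\frac{1-\mu^2}{1-\mu^2}=1 .
$$
By \eqref{eq:criteria}, they have constant sectional curvature $\frac12$. \qed

\end{document}
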